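\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Y}{{\rm Y}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\oo}{{\sf o}}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\sf E}}
\newcommand{\CAT}{{\sf CAT}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dive}{{\rm div}}
\newcommand{\midp}{{\rm mid}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\st}[1]{\smallskip\noindent{\bf #1}}

\title[From harmonic functions to harmonic maps]{On the transfer of regularity from harmonic functions to harmonic maps with $\CAT(0)$ target}
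\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a map from the disc to a $\CAT(0)$ space, harmonic for an operator $\dive(A\nabla\cdot)$ with measurable coefficients. We prove the sharp bound
\[
\sfd(u(x),u(y))\leq\tfrac12\,{\rm length}(u|_{\partial\D})\sup_{I\ {\rm arc}}|\omega_x(I)-\omega_y(I)|,
\]
where $\omega_x$ is the harmonic measure of the operator. Hence in the plane harmonic maps inherit every interior modulus of continuity of scalar solutions. We then show that this fails in every dimension $n\geq3$. For any $k$ and $\alpha>0$ there is a uniformly elliptic operator whose solutions are $C^k$ and satisfy the scale invariant gradient estimate, and which has a harmonic map to the tripod that is not $\alpha$-H\"older. A smooth variant is a metric on $\R^n$ satisfying the Cheng-Yau estimate and carrying a non-constant harmonic map to the hyperbolic plane of growth $|x|^\alpha$.
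\end{abstract}
\maketitle

\section{Introduction}

Harmonic maps to a $\CAT(0)$ space $(\Y,\sfd)$ are locally Lipschitz if the source is a smooth manifold \cite{GS,KS}, an Alexandrov space \cite{ZZ} or an $\RCD(K,N)$ space \cite{Gig,MS}. For $K=0$, Gigli \cite{Gig} obtained the scale invariant estimate
\begin{equation}\label{eq:lip}\tag{$\Lip_\Y$}
\Lip(u|_B)\leq \frac Cr\inf_{\oo\in\Y}\sqrt{\fint_{2B}\sfd^2(u,\oo)}
\end{equation}
for every ball $B$ of radius $r$ and every $u$ harmonic on $2B$. It extends Cheng's Liouville theorem \cite{Cheng} for maps of sublinear growth. Lipschitz bounds on $\RCD$ spaces have since been proved for $\CAT(\kappa)$ targets, for the heat flow and for non-harmonic maps \cite{Gen,HZZ,HW}.

These proofs use the curvature of the source. The scalar estimate $(\Lip_\R)$, however, holds in many situations without curvature bounds, such as periodic media \cite{AL}, and it is equivalent to weak forms of the Bakry-\'Emery inequality \cite{CJKS}. One is thus led to ask:
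\begin{center}
\emph{does $(\Lip_\R)$ imply $(\Lip_\Y)$ for every $\CAT(0)$ space $\Y$?}
\end{center}
Several results point to a positive answer. H\"older continuity holds for maps under the assumptions of the scalar De Giorgi-Nash-Moser theory \cite{Jost,Lin}. Moreover, the Liouville properties for bounded and for finite energy harmonic functions pass to maps with values in Cartan-Hadamard manifolds \cite{Ken,CTW}.

We answer the question for divergence form operators on $\R^n$. Call \emph{conductivity} a measurable field $A$ of symmetric matrices with $\Lambda^{-1}\leq A\leq\Lambda$ for some $\Lambda\geq1$, and \emph{solution} a weak solution of $\dive(A\nabla h)=0$. The answer is positive for $n=2$ and negative for every $n\geq3$.

\begin{theorem}[See Theorem \ref{thm:plane} and Corollary \ref{cor:plane}]\label{thm:A}
Let $A$ be a conductivity on the unit disc $\D$, with harmonic measures $\omega_x$. Let $\Y$ be $\CAT(0)$ and let $u:\D\to\Y$ be the $A$-harmonic map of finite energy whose trace is a given closed curve of length $\ell$. Then
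\begin{equation}\label{eq:main}
\sfd(u(x),u(y))\leq\frac\ell2\,\sup_{I\subset\partial\D\ {\rm arc}}|\omega_x(I)-\omega_y(I)|\qquad\forall x,y\in\D.
\end{equation}
For every conductivity on $\R^2$, $(\Lip_\R)$ implies $(\Lip_\Y)$ with a constant independent of $\Y$.
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:counter}]\label{thm:B}
Let $n\geq3$, $k\in\N$, $\alpha\in(0,1)$ and $\Theta>2\pi$. There are a conductivity $A$ on $\R^n$, smooth away from $0$, and a smooth conductivity $A_0$, equal to $A$ outside the unit ball, such that:
\begin{itemize}
\item[i)] Both satisfy $(\Lip_\R)$, their solutions are $C^k$, and their entire solutions of growth $O(|x|^k)$ are constant.
\item[ii)] There is a non-constant $A_0$-harmonic map from $\R^n$ to the hyperbolic plane of growth $O(|x|^\alpha)$.
\item[iii)] If $\Y$ is the tripod or the flat cone of angle $\Theta$, there is an $A$-harmonic map $u:B_1(0)\to\Y$ with $\osc_{B_r(0)}u\geq cr^\alpha$ for some $c>0$ and all $r\in(0,1)$.
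\end{itemize}
\end{theorem}

\noindent A few remarks on the statements:
\begin{itemize}
\item[-] The bound \eqref{eq:main} involves neither the ellipticity constant nor the target. The factor $\frac12$ is optimal for every $A$, as is seen by approximating the indicator function of an arc. In this sense real valued functions are the extremal harmonic maps in the plane.
\item[-] We prove more than \eqref{eq:main}: given $x,y$, there is a scalar solution $h$ with the same boundary speed as $u$ such that $\sfd(u(x),u(y))\leq|h(x)-h(y)|$. This can be viewed as a harmonic counterpart of Reshetnyak's majorization theorem \cite{Res}.
\item[-] $A_0$-harmonic maps are the harmonic maps of the metric $(\det A_0)^{1/(n-2)}A_0^{-1}$, which is smooth and bi-Lipschitz to the Euclidean one. By $(i)$ and Moser's Harnack inequality, this metric satisfies the Cheng-Yau estimate $\sup_B|\nabla\log h|\leq C/r$. So the Ricci bound in Cheng's theorem cannot be replaced by its consequence for functions.
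\item[-] A harmonic map to a closed convex subset of $\Y$ is harmonic as a map to $\Y$. Hence for $n\geq3$ the implication fails for every symmetric space of non-compact type, every tree with a branch point and every thick Euclidean building.
\item[-] Gromov and Kondo showed that linear and $\CAT(0)$-valued spectral gaps can differ, using cones over expanders as targets (see \cite{Kon}). For trees and for the hyperbolic plane these gaps agree, and our mechanism is a different one.
\end{itemize}

The idea behind Theorem \ref{thm:A} is to choose a harmonic function $t$ having $x$ and $y$ on the same level line. If $s$ is its stream function, in the coordinates $(s,t)$ the operator becomes $\partial_s(a\partial_s)+\partial_t^2$. The $t$-component of the associated diffusion is then a Brownian motion, whatever $a$ is, so two copies of the diffusion can be kept on a common level line. Level lines are one dimensional, thus the copies cannot exchange order without meeting. Couplings were brought to harmonic maps by Kendall \cite{Ken2}. We implement ours through a two-point maximum principle, which relies on the pointwise inequalities of Zhang-Zhu \cite{ZZ} in the heat kernel form given in \cite{Gig}. The use of stream functions is classical, see \cite{AN,AIM}.

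Theorem \ref{thm:B} exploits the well known fact that barycenters in a tripod are not associative (see \cite{Stu}). Take three points $q_0,q_1,q_2$ and form the combination of $q_i$, with weight $\frac13$, and the midpoint of the other two, with weight $\frac23$. In a vector space the result does not depend on $i$. If the $q_i$ are the three tips of a tripod with equal legs, the result is the same configuration shrunk by a factor $3$. We build an electrical network that repeats a version of this operation at every scale, and thicken it to a conductivity, in the spirit of \cite{Lyo}. The assumption $n\geq3$ is what lets us embed the network.

We do not characterize the sources of dimension at least three for which $(\Lip_\Y)$ holds for all $\Y$. This remains open, and Theorem \ref{thm:B} shows that estimates like those in $(i)$ cannot be enough.

\section{Preliminaries}

\subsection{$\CAT(0)$ spaces}
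Our $\CAT(0)$ spaces are complete. We write $(1-\lambda)p+\lambda q$ for points on the geodesic from $p$ to $q$, and $\midp(p,q)$ for the midpoint. Besides the convexity of the distance, we use that for all $p,p',q,q'\in\Y$
\begin{gather}
\sfd^2(p,\midp(q,q'))\leq\tfrac12\sfd^2(p,q)+\tfrac12\sfd^2(p,q')-\tfrac14\sfd^2(q,q'),\label{eq:CN}\\
\sfd^2(p,q')+\sfd^2(p',q)-\sfd^2(p,q)-\sfd^2(p',q')\leq2\,\sfd(p,p')\,\sfd(q,q'),\label{eq:quad}
\end{gather}
see \cite[Section 2]{Stu}.

\subsection{Energy and harmonic maps}
Let $U\subset\R^n$ be open. A map $u\in W^{1,2}(U;\Y)$ has a pull-back tensor $\pi_u\in L^1$, such that $\pi_u(Z,Z)$ is the squared metric derivative of $u$ along $Z$ \cite[Section 2.3]{KS}. For a conductivity $A$ put
\[
|\xi|_A^2:=\langle A\xi,\xi\rangle,\qquad|\dd u|_A^2:={\rm tr}(A\pi_u),\qquad\E_A(u;U):=\int_U|\dd u|_A^2.
\]
We call $u$ \emph{$A$-harmonic} if it minimizes $\E_A$, given its trace, on every Lipschitz domain compactly contained in $U$. For $\Y=\R$ these are the solutions.

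If $\eta:U\to[0,1]$ is Lipschitz, the comparison inequalities for quadrilaterals in \cite[Section 2.1]{KS}, applied to directional derivatives, give almost everywhere
\begin{align}
|\dd((1-\eta)u+\eta v)|_A&\leq(1-\eta)|\dd u|_A+\eta|\dd v|_A+|\nabla\eta|_A\,\sfd(u,v),\label{eq:interp}\\
|\dd\,\midp(u,v)|_A^2&\leq\tfrac12|\dd u|_A^2+\tfrac12|\dd v|_A^2-\tfrac14|\nabla\sfd(u,v)|_A^2.\label{eq:conv}
\end{align}
Let $u$ be $A$-harmonic and $\varphi$ Lipschitz with compact support. Taking $v\equiv\oo$ and $\eta=\tau\varphi^2$ in \eqref{eq:interp} and letting $\tau\downarrow0$, we get the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\int\varphi^2|\dd u|_A^2\leq4\int|\nabla\varphi|_A^2\,\sfd^2(u,\oo).
\end{equation}

For smooth $A$, the functional $\E_A$ is, up to normalization, the Korevaar-Schoen energy of a Riemannian metric if $n\geq3$, and of a weighted one if $n=2$. Every compact portion of such a space is contained in an $\RCD$ space. The following facts are therefore found in \cite[Sections 2.2 and 2.4]{KS} and \cite[Proposition 6.3, Theorems 6.5 and 6.18]{Gig}.

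\begin{proposition}\label{prop:basic}
Let $A$ be smooth on the closure of a bounded Lipschitz domain $U$.
\begin{itemize}
\item[i)] Among the maps with the same trace as a given map in $W^{1,2}(U;\Y)$ there is a unique minimizer of $\E_A$.
\item[ii)] If $u$ is $A$-harmonic and $p\in\Y$, then $\dive(A\nabla\sfd(u,p))\geq0$ and $\dive(A\nabla\sfd^2(u,p))\geq2|\dd u|_A^2$ weakly. If $n\geq3$ and $v$ is $A$-harmonic too, then $\dive(A\nabla\sfd(u,v))\geq0$.
\item[iii)] If $u$ is $A$-harmonic and $B\subset\subset U$ is a ball, then $\Lip(u|_B)\leq C(A,B,U)\,\E_A(u;U)^{1/2}$.
\end{itemize}
\end{proposition}

For $n\geq3$ and smooth $A$ it follows that a locally uniform limit $u$ of harmonic maps $u_j$ is harmonic. Indeed, $u$ is locally Lipschitz by $(iii)$ and \eqref{eq:cacc}, and by $(ii)$ the $u_j$ converge on each subdomain to the minimizer having the trace of $u$.

We shall reach measurable coefficients through the next lemma.

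\begin{lemma}\label{le:approx}
Let $A_j,A$ be conductivities on $\D$ with a common $\Lambda$ and $A_j\to A$ a.e. Let $u_j,u\in W^{1,2}(\D;\Y)$ minimize $\E_{A_j},\E_A$ with a common trace. Then $u_j\to u$ in $L^2$.
\end{lemma}
\begin{proof}
We have $\E_{A_j}(u_j)\leq\E_{A_j}(u)\to\E_A(u)$. The functions $g_j:=|\dd u_j|_A-|\dd u_j|_{A_j}$ satisfy $|g_j|\leq C|A-A_j|\,|\dd u_j|_A$. So they are bounded in $L^2$ and tend to $0$ in $L^1$, hence weakly in $L^2$.

Take a subsequence realizing $\liminf\E_{A_j}(u_j)$. By Mazur's lemma each of its tails has a finite convex combination $\sum\lambda_jg_j$ of arbitrarily small $L^2$ norm. Iterated geodesic interpolation of the $u_j$ with the same weights gives a map $w$ with the trace of $u$. By \eqref{eq:interp},
\[
|\dd w|_A\leq\sum\lambda_j|\dd u_j|_{A_j}+\sum\lambda_jg_j .
\]
Therefore $\E_A(u)\leq\liminf\E_{A_j}(u_j)$. Now \eqref{eq:conv} and the minimality of $u_j$ give
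\[
\int|\nabla\sfd(u,u_j)|_{A_j}^2\leq2\big(\E_{A_j}(u)-\E_{A_j}(u_j)\big)\to0,
\]
and $\sfd(u,u_j)$ has zero trace.
\end{proof}

\section{The planar case}

\subsection{Reminders: good pairs of points and perturbed maxima}
Let $a:\R^2\to(0,\infty)$ be smooth and equal to $1$ outside a compact set. In the coordinates $(s,t)$ consider
\begin{equation}\label{eq:L}
L:=\partial_s(a\,\partial_s)+\partial_t^2 .
\end{equation}
This is the Laplacian of $(\R^2,a^{-1}\dd s^2+\dd t^2,\dd s\,\dd t)$, an $\RCD(K,3)$ space for some $K$. Its harmonic maps are those of the conductivity ${\rm diag}(a,1)$.

Let $\mu^x_\tau$ be the heat kernel measure at time $\tau$ starting from $x$. For a bounded neighbourhood $V$ of $x$ and a bounded smooth $\psi$ on $V$,
\begin{equation}\label{eq:short}
\mu_\tau^x(V^c)=o(\tau),\qquad\int_V\big(\psi-\psi(x)\big)\,\dd\mu^x_\tau=\tau L\psi(x)+o(\tau).
\end{equation}
The next lemma is a rewriting of \cite[Lemmas 6.15 and 6.16]{Gig}, which go back to \cite{ZZ}. For us the point is that the coupling is arbitrary.

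\begin{lemma}\label{le:good}
Let $U\subset\R^2$ be open and bounded, and let $u:U\to\Y$ be bounded, of finite energy and harmonic for $L$. There is $E\subset U$ of full measure with the following property. If $\bar x,\bar y\in E$, $V\subset U\times U$ is a neighbourhood of $(\bar x,\bar y)$ and $\nu_\tau$ is any coupling of $\mu_\tau^{\bar x}$ and $\mu_\tau^{\bar y}$, then
\[
\liminf_{\tau\downarrow0}\frac1\tau\int_V\big(\sfd(u(x),u(y))-\sfd(u(\bar x),u(\bar y))\big)\,\dd\nu_\tau(x,y)\geq0.
\]
\end{lemma}
\begin{proof}
Write $e$ for the energy density $|\dd u|^2_{{\rm diag}(a,1)}$. By \cite[Proposition 6.4]{Gig} we have $\tau^{-1}\int_U\sfd^2(u,u(\bar x))\,\dd\mu^{\bar x}_\tau\to2e(\bar x)$ for a.e.\ $\bar x$. Let $E$ be the set of such $\bar x$ that are also Lebesgue points of $e$. For $p\in\Y$ put
\[
\Psi_{\bar x,p}:=\sfd^2(u,p)-\sfd^2(u(\bar x),p)-\sfd^2(u,u(\bar x)).
\]
Since $L\,\sfd^2(u,p)\geq2e$, \cite[Lemma 4.8]{Gig} yields
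\begin{equation}\label{eq:psi}
\liminf_{\tau\downarrow0}\frac1\tau\int_U\Psi_{\bar x,p}\,\dd\mu_\tau^{\bar x}\geq0\qquad\forall\bar x\in E,\ p\in\Y.
\end{equation}
Let $\delta:=\sfd(u(\bar x),u(\bar y))$. If $\delta=0$ the claim is obvious. Otherwise let $p:=\midp(u(\bar x),u(\bar y))$. By \eqref{eq:CN},
\[
2\Psi_{\bar x,p}(x)\leq\sfd^2(u(x),u(\bar y))-\sfd^2(u(x),u(\bar x))-\delta^2,
\]
and symmetrically for $\Psi_{\bar y,p}(y)$. Adding and using \eqref{eq:quad} we get
\[
\Psi_{\bar x,p}(x)+\Psi_{\bar y,p}(y)\leq\delta\big(\sfd(u(x),u(y))-\delta\big).
\]
Integrate over $V$, and use \eqref{eq:psi} together with $\nu_\tau(V^c)=o(\tau)$.
\end{proof}

We also need the following form of Jensen's lemma.

\begin{lemma}\label{le:jensen}
Let $w$ be Lipschitz near $z_0\in\R^m$ with a local maximum at $z_0$. Assume that $\dive(A\nabla w)\geq-C$ weakly for a smooth conductivity $A$. Then for every negligible set $N$, every $\eta>0$ and every small $r>0$ there is an affine function $l$ with $|\nabla l|\leq\eta r$ such that $w-\eta|\cdot-z_0|^2-l$ has a local maximum in $B_r(z_0)\setminus N$.
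\end{lemma}
\begin{proof}
The function $v:=w-w(z_0)-\eta|\cdot-z_0|^2+\eta r^2$ is non-positive on $\partial B_r(z_0)$, and its maximum in this ball is $\eta r^2$. By the weak maximum principle its differential inequality holds in the viscosity sense, and the first order terms are bounded because $v$ is Lipschitz. The Alexandrov-Bakelman-Pucci estimate \cite[Theorem 3.2]{CC} then shows that $v$ touches the concave envelope of $v^+$, extended by zero to $B_{2r}(z_0)$, on a subset of $B_r(z_0)$ of positive measure. Pick a contact point outside $N$ and let $l$ support the envelope there. Since $l\geq0$ on $B_{2r}(z_0)$ and $l\leq\eta r^2$ at the contact point, $|\nabla l|\leq\eta r$.
\end{proof}

\subsection{A maximum principle along level lines}

\begin{proposition}\label{prop:two}
Let $a$ be smooth and positive on $\R\times(0,1)$ and let $L$ be as in \eqref{eq:L}. Let $u,h$ be continuous on $[-\infty,\infty]\times[0,1]$, with values in $\Y$ and $\R$ respectively, and harmonic for $L$ in $\R\times(0,1)$. Assume that the inequality
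\begin{equation}\label{eq:level}
\sfd(u(s,t),u(s',t))\leq h(s',t)-h(s,t),\qquad s\leq s',
\end{equation}
holds whenever $t\in\{0,1\}$, or $s=-\infty$, or $s'=+\infty$. Then it holds for all $t$ and all $s\leq s'$.
\end{proposition}
\begin{proof}
For $x=(s,t)$ and $y=(s',t')$ with $s\leq s'$ put
\[
\Phi(x,y):=\sfd(u(x),u(y))-h(y)+h(x).
\]
This is a continuous function on a compact space. Suppose that $\max_{\{t=t'\}}\Phi=2\eps>0$, and consider
\[
w:=\Phi+\eps t^2-N(t-t')^2 .
\]
As $N\to\infty$, the maximum points of $w$ accumulate only at points with $t=t'$ and $\Phi\geq\eps$. At such points $0<t<1$ and $-\infty<s<s'<\infty$. We can thus fix $N$ so that $w$ has an interior maximum $z_0=(x_0,y_0)\in\R^4$.

Let $U\subset\subset\R\times(0,1)$ be an open rectangle containing $x_0$ and $y_0$. Modify $a$ outside $U$ so that it is smooth and positive on $\R^2$ and equal to $1$ outside a compact set. Let $E$ be given by Lemma \ref{le:good}. By Proposition \ref{prop:basic}, $\sfd(u(x),u(y))$ is locally Lipschitz and is a subsolution in each variable. So $(L_x+L_y)w$ is bounded from below near $z_0$, and Lemma \ref{le:jensen} applies. Given $\eta>0$, it provides smooth functions $\varphi_1,\varphi_2$ with $|L\varphi_i|\leq C\eta$ on $U$, where $C$ does not depend on $\eta$, such that
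\[
\tilde w(x,y):=w(x,y)-\varphi_1(x)-\varphi_2(y)
\]
has a local maximum at some $(\bar x,\bar y)\in E\times E$.

Under the heat flow of $L$, bounded functions of $t$ alone evolve by the one dimensional heat equation. Hence the increment of $t$ has the same Gaussian law under $\mu_\tau^{\bar x}$ and under $\mu_\tau^{\bar y}$. By the gluing lemma these measures have a coupling $\nu_\tau$ under which $t-t'$ is a.s.\ equal to its value at $(\bar x,\bar y)$.

Integrate $\tilde w-\tilde w(\bar x,\bar y)$ against $\nu_\tau$ on a small neighbourhood $V$ of $(\bar x,\bar y)$. The term containing $N$ gives no contribution. By Lemma \ref{le:good}, \eqref{eq:short} and $Lh=0$,
\[
0\geq\liminf_{\tau\downarrow0}\frac1\tau\int_V\big(\tilde w-\tilde w(\bar x,\bar y)\big)\,\dd\nu_\tau\geq2\eps-2C\eta .
\]
This is false for small $\eta$.
\end{proof}

\subsection{Comparison with scalar solutions}
Let $\gamma:\partial\D\to\Y$ be a continuous curve of length $\ell<\infty$. For $z,z'\in\partial\D$ let $\ell_z(z')$ be the smaller of the lengths of $\gamma$ on the two arcs from $z$ to $z'$. Let $h_z\in C(\bar\D)$ be the solution with boundary values $\ell_z$, so that $0\leq h_z\leq\ell/2$.

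\begin{theorem}\label{thm:plane}
Let $A$ be a conductivity on $\D$ and let $u\in W^{1,2}(\D;\Y)$ minimize $\E_A$ among maps with trace $\gamma$. Then $u$ is continuous in $\D$, and for every $x,y\in\D$ there is $z\in\partial\D$ such that
\begin{equation}\label{eq:major}
\sfd(u(x),u(y))\leq|h_z(x)-h_z(y)|.
\end{equation}
In particular \eqref{eq:main} holds.
\end{theorem}
\begin{proof}
The sets $\{\ell_z>r\}$ are arcs and $h_z(x)=\int_0^{\ell/2}\omega_x(\{\ell_z>r\})\,\dd r$, so \eqref{eq:major} implies \eqref{eq:main}. We may assume $\ell>0$. Until the last step, $A$ is smooth on $\bar\D$.

\st{Step 1: the boundary.} The subsolution $\sfd(u,\gamma(z))\in W^{1,2}(\D)$ has a continuous trace, which is at most $\ell_z$. By the maximum principle
\begin{equation}\label{eq:bdry}
\sfd(u,\gamma(z))\leq h_z\quad\text{in }\D,\qquad\forall z\in\partial\D.
\end{equation}
Since $h_z(z)=0$, the map $u$ extends continuously to $\bar\D$ with boundary values $\gamma$.

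\st{Step 2: choice of coordinates.} Fix $x,y\in\D$. The length measure of $\gamma$ and $\omega_x-\omega_y$ have no atoms. By the Hobby-Rice theorem \cite{HR}, two atomless finite signed measures on a circle are bisected by a common arc. So there is an arc $I$, with endpoints $z_-\neq z_+$, on which $\gamma$ has length $\ell/2$ and such that $\omega_x(I)=\omega_y(I)$.

Let $t(\xi):=\omega_\xi(I)$. This is a solution with $t(x)=t(y)$. Define its stream function by $\nabla s=-JA\nabla t$, where $J$ is the rotation by $\pi/2$. The map $f:=s+it$ satisfies
\begin{equation}\label{eq:jac}
\det Df=|\nabla t|_A^2,\qquad\langle A\nabla s,\nabla t\rangle=0,\qquad|\nabla s|_A^2=\det A\,|\nabla t|_A^2 .
\end{equation}
Thus $f$ is quasiregular. By Stoilow's factorization \cite[Chapter 5]{AIM} we can write $f=F\circ\chi$, where $F$ is holomorphic and $\chi$ is a homeomorphism of $\bar\D$, quasiconformal inside. The bounded harmonic function ${\rm Im}\,F$ has boundary values $1$ in the interior of $\chi(I)$ and $0$ in the interior of the complementary arc. So $F$ is a conformal map onto the strip $\R\times(0,1)$.

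It follows that $f$ extends to a homeomorphism from $\bar\D\setminus\{z_\pm\}$ to $\R\times[0,1]$. After relabelling, $z_\pm$ corresponds to $s\to\pm\infty$. At a critical point of a non-constant solution at least four branches of a level set meet \cite{HWi}, while the level sets of $t$ are simple arcs. Hence $\nabla t\neq0$, and $f$ is a diffeomorphism in $\D$. By \eqref{eq:jac} it transforms $A$ into
\[
\frac{Df\,A\,Df^T}{\det Df}={\rm diag}(\det A,1).
\]

\st{Step 3: conclusion in the smooth case.} Put $h:=h_{z_-}$, so that $h_{z_+}=\ell/2-h$. In the coordinates $(s,t)$ both $u$ and $h$ are continuous on $[-\infty,\infty]\times[0,1]$. Inequality \eqref{eq:level} holds for $t\in\{0,1\}$, because there $h$ is the arclength of $\gamma$ measured from $z_-$. It holds for $s=-\infty$ and for $s'=+\infty$ by \eqref{eq:bdry} with $z=z_-$ and $z=z_+$ respectively. Since $t(x)=t(y)$, Proposition \ref{prop:two} gives \eqref{eq:major}.

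\st{Step 4: measurable coefficients.} Take smooth $A_j\to A$ a.e.\ with the same $\Lambda$, and let $u_j$ and $h^j_z$ be the corresponding minimizers and solutions. By De Giorgi's theorem the $h^j_z$ are locally equicontinuous, and by \eqref{eq:major} so are the $u_j$. Lemma \ref{le:approx} then gives $u_j\to u$ locally uniformly.

For fixed $x,y$, let $z_j$ realize \eqref{eq:major} for $u_j$ and assume $z_j\to z$. Then $\ell_{z_j}\to\ell_z$ uniformly. Solutions with fixed smooth boundary values converge locally uniformly, again by Lemma \ref{le:approx} and De Giorgi's theorem. So $h^j_{z_j}\to h_z$ pointwise by the maximum principle, and \eqref{eq:major} passes to the limit.
\end{proof}

\begin{corollary}\label{cor:plane}
Let $B\subset\R^2$ be a ball, $u$ an $A$-harmonic map on $2B$ and $\oo\in\Y$. For all $x,y\in B$ there is a solution $h$ on $\frac32B$ with
\[
\sfd(u(x),u(y))\leq|h(x)-h(y)|,\qquad\sup|h|\leq C(\Lambda)\sqrt{\fint_{2B}\sfd^2(u,\oo)}.
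\]
In particular $(\Lip_\R)$ implies $(\Lip_\Y)$ for conductivities on $\R^2$.
\end{corollary}
\begin{proof}
By \eqref{eq:cacc}, $\E_A(u;\frac74B)\leq C\fint_{2B}\sfd^2(u,\oo)$. By Fubini's theorem there is a concentric circle in $\frac74B\setminus\frac32B$ on which the trace of $u$ is absolutely continuous, with length at most $C\,\E_A(u;\frac74B)^{1/2}$. Apply Theorem \ref{thm:plane} to the disc it bounds. For the last claim, apply $(\Lip_\R)$ to $h$ on the balls centered in $B$ whose radius is a quarter of that of $B$.
\end{proof}

\section{Dimension three and higher}

The targets in Theorem \ref{thm:B} can be treated together. Given a base point $\oo\in\Y$, we write $|q|:=\sfd(q,\oo)$.

\begin{definition}
Let $\lambda\in[0,\frac12)$ and $D\geq0$. A proper unbounded $\CAT(0)$ space is \emph{$(\lambda,D)$-wide} if it has an isometry $\sigma$ with $\sigma^3={\rm Id}$ and $\sigma\oo=\oo$ such that
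\[
|\midp(q,\sigma q)|\leq\lambda|q|+D\qquad\forall q\in\Y.
\]
\end{definition}

The tripod made of three half lines is $(0,0)$-wide. The flat cone of angle $\Theta>2\pi$ is $(\lambda,0)$-wide with $\lambda=\cos\min\{\frac\Theta6,\frac\pi2\}$. The hyperbolic plane is $(0,1)$-wide, since there $\tanh|\midp(q,\sigma q)|=\frac12\tanh|q|$.

Throughout this section $n\geq3$, $k\in\N$, $\alpha\in(0,1)$ and $\lambda\in[0,\frac12)$ are fixed. We choose $K\geq1$ so large that
\[
g:=\frac K{2K+1}\qquad\text{satisfies}\qquad\kappa:=g-\lambda-\frac2{\sqrt K}>0,
\]
and we put
\[
\theta:=\frac\kappa{4(4K+5)},\qquad\rho:=\theta^{-1/\alpha},\qquad M:=\rho^{n-2}.
\]

\subsection{A network}
Consider the graph with vertices $v_i^j,w_i^j$, for $i\in\Z/3\Z$ and $j\in\Z$, and the following edges $e$ with conductances $c_e$:
\[
v_i^jw_i^j:\ M^j,\qquad\quad w_i^jv_{i\pm1}^{j+1}:\ KM^j,\qquad\quad v_i^jv_i^{j+1}:\ gM^j.
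\]
Its Laplacian is $\cL f(v):=\sum_{v'\sim v}c_{vv'}(f(v')-f(v))$. Let $\mathcal V_j$ be the set of the nine vertices $w_i^{j-1},v_i^j,w_i^j$.

The value of $g$ is tuned so that scalar oscillations do not pass from one level to the next.

\begin{lemma}\label{le:lin}
Let $f$ be real valued with $|\cL f|\leq\delta M^j$ on $\mathcal V_j$. Then $|f(v_i^j)-f(v_0^j)|\leq C(K,M)\,\delta$ for every $i$.
\end{lemma}
\begin{proof}
Since $\cL$ commutes with $i\mapsto i+1$, we may subtract from $f$ its average in $i$, at the cost of doubling $\delta$. Then $a_i^m:=f(v_i^m)$ and $b_i^m:=f(w_i^m)$ have zero sum in $i$. We fix $i$ and drop it from the notation. The inequalities at $w_i^m$ read
\[
(2K+1)b^m=a^m-Ka^{m+1}+O(\delta),\qquad m=j-1,j.
\]
The one at $v_i^j$ reads
\[
\big[b^j-a^j+g(a^{j+1}-a^j)\big]+M^{-1}\big[-Kb^{j-1}-2Ka^j+g(a^{j-1}-a^j)\big]=O(\delta).
\]
After substitution $a^{j+1}$ and $a^{j-1}$ cancel, and we are left with
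\[
\big(3g+M^{-1}(2K+g-Kg)\big)a^j=O(\delta).
\]
The coefficient is positive.
\end{proof}

In a wide target, on the other hand, a fixed fraction of the oscillation does pass. It matters that this fraction was fixed before $M$.

\begin{lemma}\label{le:nonlin}
Let $\Y$ be $(\lambda,D)$-wide. Let $y$ be a $\Y$-valued map on $\mathcal V_j$ and its neighbours, with $y(v_i^{j+1})=\sigma^iq$ for some $q\in\Y$ and $|y|\leq S$ at all the $v_i^{j-1},w_i^{j-1},v_i^j$. Assume that $\cL\,\sfd(y,\sigma^iq)\geq-\delta M^j$ on $\mathcal V_j$ for each $i$, where $\delta\geq0$. Then
\[
4\theta|q|\leq S+D+\delta.
\]
\end{lemma}
\begin{proof}
Put $p:=y(v_0^j)$, $p':=y(w_0^j)$, $d:=\sfd(\sigma q,\sigma^2q)\leq2|q|$ and $Q:=|q|+S+\delta$. For $i=1,2$, the inequality at $w_0^j$ gives
\[
(2K+1)\,\sfd(p',\sigma^iq)\leq Kd+\sfd(p,\sigma^iq)+\delta,
\]
so that $\sfd(p',\sigma^iq)\leq\frac d2+\frac Q{2K}$. By \eqref{eq:CN}, $p'$ is within $2Q/\sqrt K$ of $\midp(\sigma q,\sigma^2q)$. Hence
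\[
|p'|\leq\lambda|q|+D+2Q/\sqrt K.
\]
Now use the inequality at $v_0^j$ with $i=0$. The edges going to lower levels have total conductance $(2K+g)M^{j-1}$, and $y$ moves by at most $2S$ along each of them. Therefore
\[
g(|q|-S)\leq g\,\sfd(p,q)\leq\sfd(p,p')+(4K+1)S+\delta.
\]
Since $\sfd(p,p')\leq S+|p'|$, the last two displays give $\kappa|q|\leq(4K+5)S+D+3\delta$, which implies the claim.
\end{proof}

\subsection{From the network to a conductivity}
We work on $Z:=\R\times S^{n-1}$ with the product metric and coordinates $(t,\vartheta)$. Let $R$ be the rotation by $2\pi/3$ in the first two coordinates of $\R^n$. The construction depends on a large parameter $T$ and on a small one $\eps$, chosen in this order. Put $P:=2T+4$ and $t_j:=jP$. All choices below are made equivariantly with respect to $R$ and to the translation $t\mapsto t+P$, which act on the network by $i\mapsto i+1$ and $j\mapsto j+1$.

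\st{Conductors.} Let $D_0,D_1,D_2\subset S^{n-1}$ be disjoint closed balls permuted by $R$. To $v=v_i^j$ we associate the \emph{conductor}
\[
V_v:=[t_j-T-1,t_j+T+1]\times D_i .
\]
To $w_0^j,w_1^j,w_2^j$ we associate three small disjoint closed balls in the gap $\{t_j+T+1<t<t_{j+1}-T-1\}$. We denote by $x_v$ the center of the conductor $V_v$.

\st{Tubes.} For each of the four orbits of edges, pick an edge and join the corresponding conductors by a smooth arc in the gap. We require that it avoids the fixed set of $R$ and meets the conductors only at its endpoints, transversally and at smooth boundary points. Since $n\geq3$, by general position the arcs and all their images under the symmetries can be taken embedded and pairwise disjoint.

Thickening them, we get for each edge $e=vv'$ an embedding $\Phi_e:[-1,2]\times\bar B^{n-1}\to Z$, with coordinates $(s,\xi)$, such that
\[
\Phi_e^{-1}(V_v)=\{s\leq0\},\qquad\Phi_e^{-1}(V_{v'})=\{s\geq1\}.
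\]
These tubes are disjoint. They avoid the other conductors, the points $x_v$ and the sets $\{|t-t_j|\leq T+\frac12\}$. Fix non-negative $\beta_1\in C_c^\infty(-1,2)$ and $\beta_2\in C_c^\infty(B^{n-1})$ with $\beta_1=1$ on $[0,1]$ and $\int\beta_2=1$.

\st{The energy.} Let $m(t)>0$ be smooth, with $m(t+P)=Mm(t)$ and $m=1$ on $[-T,T]$. Let $\zeta:Z\to[0,1]$ be smooth, equal to $1$ on the conductors and supported in their $\eps^2$-neighbourhood. On $\{|t-t_j|\leq T\}$ we take $\zeta$ to be a non-increasing function of the distance of $\vartheta$ from $\bigcup_iD_i$. Put $b:=m\,(\eps+\eps^{-1}\zeta)$ and consider the quadratic form
\begin{equation}\label{eq:form}
\int_Zb\,|\nabla f|^2+\sum_ec_e\int\beta_1(s)\beta_2(\xi)\,|\partial_s(f\circ\Phi_e)|^2\,\dd s\,\dd\xi .
\end{equation}

Identify $Z$ with $\R^n\setminus\{0\}$ through $(t,\vartheta)\mapsto\rho^{t/P}\vartheta$. Then \eqref{eq:form} equals $\E_A(f)$ for a smooth, positive definite and $R$-invariant field $A$. Translation by $P$ multiplies \eqref{eq:form} by $M=\rho^{n-2}$, which means that $A(\rho x)=A(x)$. In particular $A$ is a conductivity on $\R^n$. Interpolating with the identity matrix near the origin, we obtain a smooth $R$-invariant conductivity $A_0$ that equals $A$ on $\{|x|\geq1\}$.

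From now on
\[
\Omega_j:=\{|x|<\rho^j\},\qquad\Sigma_j:=\{|t-t_j|<P+T+1\},
\]
so that $\partial\Omega_j=\{t=t_j\}$. The slab $\Sigma_j$ contains the interiors of the conductors of $\mathcal V_j$ and of its neighbours.

\st{A priori bounds.} If $\chi$ is a fixed Lipschitz function with compact support in $Z$, constant on each conductor, then
\begin{equation}\label{eq:cut}
\int_Zb\,|\nabla\chi|^2\leq C_\chi\,\eps,\qquad\E_A(\chi)\leq C_\chi,
\end{equation}
with $C_\chi$ independent of $\eps$. For the translate of $\chi$ by $t_j$ both bounds are multiplied by $M^j$.

Let $u$ take values in a $\CAT(0)$ space with base point $\oo$. We say that $u$ is \emph{$j$-controlled by $S$} if:
\begin{itemize}
\item[-] $|u|\leq S$ on $\Sigma_j$ and $\E_A(u;\Sigma_j)\leq C_0M^jS^2$;
\item[-] either $u$ is $A$-harmonic in $\Sigma_j$, or it is constant on each $V_{v_i^{j+1}}$ and $A$-harmonic in the rest of $\Sigma_j$.
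\end{itemize}
The constant $C_0$ is independent of $\eps$ and $j$, and is chosen so that the following two statements hold.
\begin{itemize}
\item[(a)] If $u$ is $A$-harmonic with $|u|\leq S$ on $\{t_{j-2}<t<t_{j+2}\}$, then it is $j$-controlled by $S$. This follows from \eqref{eq:cacc} and \eqref{eq:cut}, with a cut-off equal to $1$ on $\Sigma_j$.
\item[(b)] Let $\Y$ be wide, $p\in\Y$ and $N\geq4$. Let $u$ minimize $\E_{A_0}$ on $\Omega_{N+1}$ subject to
\begin{equation}\label{eq:dir}
u=\sigma^ip\ \text{ on }V_{v_i^N},\qquad u=\oo\ \text{ on }\partial\Omega_{N+1}.
\end{equation}
Then $u$ is $j$-controlled by $|p|$ for $j=N-2,N-1$. Indeed, $|u|\leq|p|$ by the maximum principle. Interpolating between $\oo$ and $\sigma^ip$ with three cut-offs of disjoint supports, \eqref{eq:cut} bounds the total energy by $CM^N|p|^2$.
\end{itemize}

The next result says that controlled maps almost obey the equations of the network, and that their values on the network govern their values on $\partial\Omega_j$.

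\begin{proposition}\label{prop:net}
For every $\eta>0$, the parameters $T$ and $\eps$ can be chosen so that the following holds. If $u$ is $j$-controlled by $S$, $y(v):=u(x_v)$ and $|p|\leq S$, then
\begin{align}
\cL\,\sfd(y,p)&\geq-\eta SM^j\qquad\text{on }\mathcal V_j,\label{eq:net}\\
\max_{\partial\Omega_j}\sfd(u,p)&\leq\max_i\sfd(y(v_i^j),p)+\eta S.\label{eq:screen}
\end{align}
\end{proposition}
\begin{proof}
By translation we may take $j=0$. Put $f:=\sfd(u,p)$, so that $0\leq f\leq2S$ and $\E_A(f;\Sigma_0)\leq C_0S^2$. The constants $C$ below may depend on $T$, but not on $\eps$, $u$ or $\Y$.

\st{Step 1: $u$ is almost constant on conductors.} On a conductor $V_v\subset\bar\Sigma_0$ we have $b\geq(C\eps)^{-1}$. So the energy of $u$ on $V_v$, computed with the product metric, is at most $C\eps S^2$. Inside $V_v$ and away from the tubes, \eqref{eq:form} is a constant multiple of $\int m|\nabla f|^2$, which does not depend on $\eps$. By Proposition \ref{prop:basic},
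\begin{equation}\label{eq:const}
|f-f(x_v)|\leq C\sqrt\eps\,S
\end{equation}
on any fixed compact connected set that contains $x_v$ and lies in the interior of $V_v$ away from the tubes. Combining this with the Poincar\'e and trace inequalities on $V_v$ we get, for each edge $e$ oriented away from $v$,
\begin{equation}\label{eq:trace}
\Big|\int\beta_2(\xi)f(\Phi_e(0,\xi))\,\dd\xi-f(x_v)\Big|\leq C\sqrt\eps\,S.
\end{equation}

\st{Step 2: the network inequality.} For $v\in\mathcal V_0$, orient its edges away from $v$. Fix a Lipschitz function $\chi_v\geq0$ with compact support in $\Sigma_0$ that equals $1$ on $V_v$, equals $1-s$ on the part $\{0\leq s\leq1\}$ of the adjacent tubes, and vanishes on all other conductors and tubes. We can test the subsolution $f$ with $\chi_v$, and obtain
\[
\sum_{e\ni v}c_e\int\beta_2(\xi)\big(f(\Phi_e(1,\xi))-f(\Phi_e(0,\xi))\big)\,\dd\xi\geq\int_Zb\,\langle\nabla\chi_v,\nabla f\rangle\geq-C\sqrt\eps\,S.
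\]
The last step uses the Cauchy-Schwarz inequality and \eqref{eq:cut}. By \eqref{eq:trace} at both ends of each edge, \eqref{eq:net} holds for small $\eps$.

\st{Step 3: a barrier.} Solve $\Delta\varphi=-2$ on $S^{n-1}\setminus\bigcup_iD_i$ with zero boundary values, extend $\varphi$ smoothly to the sphere, and add a constant so that $\varphi\geq1$. Then $\Delta\varphi\leq-1$ outside some smaller concentric closed balls $D_i'$. By Hopf's lemma, near $\partial D_i$ the function $\varphi$ increases with the distance from the center of $D_i$. Put $\mu:=(\max\varphi)^{-1/2}$ and
\[
\psi(t,\vartheta):=\varphi(\vartheta)\frac{\cosh\mu t}{\cosh\mu T}.
\]
The region $\{|t|\leq T\}$ contains no tubes. There $b$ depends only on $\vartheta$, and $\langle\nabla b,\nabla\varphi\rangle\leq0$ for small $\eps$. Hence $\dive(b\nabla\psi)\leq0$ outside the cylinders $[-T,T]\times D_i'$. On these cylinders \eqref{eq:const} holds, while $f\leq2S\psi$ on $\{|t|=T\}$. By the maximum principle,
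\[
\max_{\{t=0\}}f\leq\max_if(x_{v_i^0})+C\sqrt\eps\,S+\frac{2\max\varphi}{\cosh\mu T}\,S.
\]
Since $\varphi$ and $\mu$ do not depend on $T$, we get \eqref{eq:screen} by taking first $T$ large and then $\eps$ small.
\end{proof}

\subsection{Smooth functions and rough maps}

\begin{theorem}\label{thm:counter}
For a suitable choice of $T$ and $\eps$ the following holds.
\begin{itemize}
\item[i)] $A$ and $A_0$ satisfy $(\Lip_\R)$, their solutions are $C^k$, and their entire solutions of growth $O(|x|^k)$ are constant.
\item[ii)] For every $(\lambda,D)$-wide $\Y$ there is a non-constant $A_0$-harmonic map $u:\R^n\to\Y$ with $|u(x)|\leq C(1+|x|)^\alpha$.
\item[iii)] For every $(\lambda,0)$-wide $\Y$ there is an $A$-harmonic map $u:B_1(0)\to\Y$ with $\osc_{B_r(0)}u\geq cr^\alpha$ for some $c>0$ and all $r\in(0,1)$.
\end{itemize}
\end{theorem}
\begin{proof}
We use Proposition \ref{prop:net} with a small $\eta\leq\theta^3/2$.

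\st{Step 1: scalar solutions.} Let $h$ be a bounded solution in $\Omega_{j+2}$, either for $A$, or for $A_0$ with $j\geq2$. After subtracting a constant, by (a) it is $j$-controlled by $S:=\osc_{\Omega_{j+2}}h$. Taking $p=\pm S$ in \eqref{eq:net} gives $|\cL y|\leq\eta SM^j$ on $\mathcal V_j$. Now Lemma \ref{le:lin}, inequality \eqref{eq:screen} with $p=y(v_0^j)$ and the maximum principle give
\[
\osc_{\Omega_j}h\leq C(K,M)\,\eta\,\osc_{\Omega_{j+2}}h .
\]
We fix $\eta$ so that this factor is at most $\rho^{-2(k+1)}$. Iterating,
\begin{equation}\label{eq:decay}
\osc_{B_{r'}(0)}h\leq C\Big(\frac{r'}r\Big)^{k+1}\osc_{B_r(0)}h
\end{equation}
for every solution in $B_r(0)$. Here $0<r'\leq r$ in the case of $A$, and $1\leq r'\leq r$ in the case of $A_0$. The Liouville property follows at once.

Put $d(x):=|x|$ for $A$ and $d(x):=\max\{|x|,1\}$ for $A_0$. The $i$-th derivatives of the coefficients are bounded by $C_id(x)^{-i}$. Let $h$ be a solution on $2B$, where $B$ has radius $r$, and let $x\in B\setminus\{0\}$. By De Giorgi's theorem $|h|\leq CH$ on $B_{r/2}(x)$, with $H^2:=\fint_{2B}h^2$.

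If $d(x)\geq r/8$, interior estimates on $B_{r/16}(x)$ give $|\nabla h(x)|\leq CH/r$. Otherwise $B_{2d(x)}(0)\subset B_{r/4}(0)\subset B_{r/2}(x)$. Interior estimates on $B_{d(x)/2}(x)$ and \eqref{eq:decay} then give
\[
|\nabla^ih(x)|\leq C\,d(x)^{k+1-i}\,r^{-k-1}H,\qquad1\leq i\leq k+1.
\]
As $h$ is continuous, this proves both $(\Lip_\R)$ and $C^k$ regularity across the origin.

\st{Step 2: a recursion for maps.} Let $u=u_{N,p}$ solve \eqref{eq:dir}. By uniqueness $u\circ R=\sigma\circ u$. Put $S_j:=\sup_{\Omega_j}|u|$ for $j<N$ and $S_j:=|p|$ for $j\geq N$. The sequence $(S_j)$ is non-decreasing, and for $j<N$ the supremum is attained on $\partial\Omega_j$. By (a) and (b), $u$ is $j$-controlled by $S_{j+2}$ for $2\leq j\leq N-1$.

For such $j$ let $q:=y(v_0^{j+1})$. Lemma \ref{le:nonlin} and \eqref{eq:net} give
\[
4\theta|q|\leq S_j+D+\eta S_{j+2}.
\]
Moreover $S_{j+1}\leq|q|+\eta S_{j+3}$. This is \eqref{eq:screen} at level $j+1$ for the point $\oo$ if $j+1<N$, and it is obvious if $j+1=N$. Since $4\theta\leq1$ and $2\eta\leq\theta^3$, we obtain
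\begin{equation}\label{eq:rec}
4\theta S_{j+1}\leq S_j+D+\theta^3S_{j+3},\qquad2\leq j\leq N-1.
\end{equation}
Put $S_*:=1+D/\theta$. Inequality \eqref{eq:rec} shows that, for $2\leq j\leq N-1$,
\begin{equation}\label{eq:ind}
S_{j+1}\geq D/\theta\quad\text{and}\quad S_i\geq\theta S_{i+1}\ \ \forall i>j\qquad\Rightarrow\qquad S_j\geq\theta S_{j+1}.
\end{equation}
The inequality $S_i\geq\theta S_{i+1}$ is trivial for $i\geq N$, so we can argue by downward induction.

\st{Step 3: the entire map.} If $|p|\geq\theta^{-N}S_*$, then \eqref{eq:ind} gives $S_j\geq\theta^{N-j}|p|\geq S_*$ for $2\leq j\leq N$. If $p=\oo$, then $S_2=0$. By Proposition \ref{prop:basic}$(ii)$, $S_2$ depends continuously on $p$. So there is $p_N$ for which $S_2=S_*$.

For this choice $S_{j+1}\geq S_*$ for all $j\geq2$, and \eqref{eq:ind} gives
\[
S_j\leq\theta^{2-j}S_*=\rho^{\alpha(j-2)}S_*\qquad\forall j\geq2.
\]
By \eqref{eq:cacc}, Proposition \ref{prop:basic} and the properness of $\Y$, a subsequence of $(u_{N,p_N})$ converges locally uniformly. The limit $u$ is an equivariant $A_0$-harmonic map with the required growth, and $\sup_{\Omega_2}|u|=S_*$. If $u$ were constant, its value would be fixed by $\sigma$, and wideness would give $S_*\leq\lambda S_*+D$. This is false, so $(ii)$ is proved.

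\st{Step 4: the singular map.} Let $D=0$ and $|p|=1$. Then \eqref{eq:ind} gives $S_j\geq\theta^{N-j}$ for $2\leq j\leq N$. The maps $x\mapsto u_{N,p}(\rho^{N-1}x)$ are $A$-harmonic in $\{\rho^{1-N}<|x|<1\}$. A subsequence converges locally uniformly in $B_1(0)\setminus\{0\}$ to an equivariant $A$-harmonic map $u$ with
\[
|u|\leq1,\qquad\max_{|x|=\rho^{-i}}|u|\geq\theta^{i+1}=\theta\rho^{-\alpha i}\qquad\forall i\geq1.
\]
Wideness gives $\sfd(q,\sigma q)\geq2(1-\lambda)|q|\geq|q|$, so the oscillation bound follows from equivariance.

It remains to see that the origin is removable. By \eqref{eq:cacc} the energy of $u$ in $\{r<|x|<2r\}$ is $O(r^{n-2})$, so its energy is finite near $0$. Let $\chi_r$ be a cut-off equal to $1$ on $B_r(0)$ and supported in $B_{2r}(0)$, with $\int|\nabla\chi_r|^2\leq Cr^{n-2}$. By \eqref{eq:interp} the maps $(1-\chi_r)u+\chi_r\oo$ have bounded energy near $0$, and they converge to $u$ in $L^2$. Hence $u\in W^{1,2}_{\rm loc}(B_1(0);\Y)$.

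Let $v$ be a competitor for $u$ on a ball centered at $0$. Projecting onto $\{|q|\leq1\}$, we may assume $|v|\leq1$. The map $v_r:=(1-\chi_r)v+\chi_ru$ agrees with $u$ near $0$, so $\E_A(u)\leq\E_A(v_r)$. By \eqref{eq:interp}, $\limsup_{r\downarrow0}\E_A(v_r)\leq\E_A(v)$. Thus $u$ is $A$-harmonic in $B_1(0)$.
\end{proof}

\end{document}
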